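\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\per}{\operatorname{per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ISch}{\mathcal{I}_{\mathrm{Sch},g}}
\newcommand{\IsSch}{\mathcal{I}_{s\text{-}\mathrm{Sch},g}}

\begin{document}

\title[The super-Schottky ideal via bielliptic curves]
{On the Super-Schottky Ideal for $g\geq 4$: A Short Proof via Bielliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schottky ideal $\ISch$ and the super Schottky ideal $\IsSch$ cut out the
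images of the period map and the superperiod map. We give a short proof, uniform
in $g\geq 4$, that the least $d$ with $\ISch^d\subset\IsSch$ is $d=g$. The proof
takes place on one explicit smooth spin curve and uses no degeneration.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$. The moduli stack $\mathfrak{M}_g$ of super Riemann
surfaces of genus $g\geq2$ is smooth of dimension $(3g-3\,|\,2g-2)$. Its reduced
space parametrizes spin curves $(C,L)$, where $L^{\otimes2}\cong K_C$
\cite{Witten,CV}. On the open locus $\mathcal{U}_g$ where $H^0(L)=0$, periods
define a map $\per:\mathcal{U}_g\to\mathcal{A}_g$ to the moduli stack of
principally polarized abelian varieties. The schematic image of this superperiod
map is a nilpotent thickening of the closure of the Jacobian locus.

Write $\ISch$ for the ideal of the Jacobian locus and $\IsSch$ for the ideal of
the thickening. We give a new proof of the following theorem.

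\begin{theorem}\label{thm:main}
For every $g\geq4$, the least integer $d$ with $\ISch^d\subset\IsSch$ is $d=g$.
\end{theorem}

The bound $d\leq g$ comes from counting odd variables. Felder, Kazhdan and
Polishchuk \cite{FKP} reduced the opposite bound to a rank computation. In terms
of the Szeg\H{o} kernel $S$ of $(C,L)$, one must find a quadric $Q$ through the
canonical curve for which the skew tensor $QS$ has rank $2g-2$. By deforming
hyperelliptic curves, they obtained $d=g$ for odd $g\geq5$ and $d\geq g-1$ for
even $g\geq4$. Shen \cite{Shen} proved the theorem for all $g\geq5$. That proof
lets $L$ degenerate to a general vanishing theta-null and rescales $S$. In the
limit the rank three quadric of the theta-null gives a tensor of rank only $4$,
so it is perturbed by a second quadric, found by a dimension count. Donagi and
Noja \cite{DN} settled $g=4$ by computing a first variation along the same kind
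of degeneration.

We also use the rank three quadric of a vanishing theta-null, but we multiply it
by the Szeg\H{o} kernel of a \emph{different} theta characteristic $L$ on the
same curve, one with $H^0(L)=0$. The product already has full rank. Indeed, on
two fibres $\{p_i\}$ and $\{q_j\}$ of the half-canonical pencil, the matrix of
values of $QS$ is
\[
\begin{pmatrix}0&M\\-M^T&0\end{pmatrix},
\]
where $M$ is $\bigl(S(p_i,q_j)\bigr)$ with rescaled rows and columns. A nonzero
vector in the kernel of $M$ would produce a nonzero section of $L$. A double
cover of an elliptic curve supplies the required data in every genus. Thus we
need no limit of Szeg\H{o} kernels, no second quadric, and no information about
the theta-null divisor.

We quote two results, Theorems \ref{thm:torelli} and \ref{thm:DP}. They serve
only to translate the problem into the rank computation, as they do in
\cite{Shen,DN}. Several other ingredients have precedents, although we prove what
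we use. The quadric is classical \cite{AM}. The theta characteristics in Lemma
\ref{lem:curve} are among those described by Beauville \cite{Beauville}. Lemma
\ref{lem:matrix} also follows from Fay's determinant identity
\cite[Chapter~II]{Fay}. Evaluating a quadric along a fibre of a pencil is a device
used in \cite{CFG} to study the second fundamental form of the classical period
map. Bielliptic spin curves are used for a different maximal rank problem in
\cite{Spinor}.

\section{The superperiod map and its second variation}

\subsection{The period map and the two ideals}

A local function on $\mathcal{A}_g$ is a holomorphic function $f$ on an open
subset of the Siegel space $\mathcal{H}_g$, which is itself open in the Lagrangian
Grassmannian. To pull $f$ back, we equip curves and supercurves with a symplectic
basis of homology. By definition, $f\in\ISch$ if $f$ vanishes at all period
matrices of curves in its domain, and $f\in\IsSch$ if $\per^*f=0$.

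We view elements of $\Sym^2H^0(K_C)$ as symmetric sections $Q(x,y)$ of
$K_C\boxtimes K_C$ on $C\times C$. The space of quadrics through the canonical
curve is then
\[
I_2(C)=\{Q\in\Sym^2H^0(K_C): Q(x,x)=0\text{ for all }x\in C\}.
\]
We use the following standard consequence of the theorems of Torelli and Max
Noether.

\begin{theorem}[see \cite{OS}]\label{thm:torelli}
Let $\tau$ be a period matrix of a non-hyperelliptic curve $C$. Near $\tau$, the
Jacobian locus is a complex submanifold of $\mathcal{H}_g$, and its conormal space
at $\tau$ is $I_2(C)\subset\Sym^2H^0(K_C)=T_\tau^*\mathcal{H}_g$. In particular,
every $Q\in I_2(C)$ equals $df_\tau$ for some $f\in\ISch$ defined near $\tau$.
\end{theorem}

\subsection{The second variation}

Let $\NN\subset\OO_{\mathcal{U}_g}$ be the ideal generated by the odd functions.
The fibre of $\NN/\NN^2$ at $(C,L)$ is the odd cotangent space
\[
V=H^0(K_C\otimes L),\qquad \dim V=2g-2.
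\]
Since $\mathcal{U}_g$ is smooth, $\bigoplus_k\NN^k/\NN^{k+1}$ is the exterior
algebra of $\NN/\NN^2$, and $\NN^{2g-1}=0$.

Modulo $\NN$, the superperiod map is the classical period map. So for $f\in\ISch$
the function $\per^*f$ lies in $\NN$. It is also even, and hence
\begin{equation}\label{eq:N2}
\per^*f\in\NN^2.
\end{equation}
The \emph{second variation} of $f$ at $(C,L)$ is the value at that point of the
class of $\per^*f$ in $\NN^2/\NN^3$. It is an element of $\wedge^2V$.

\subsection{The Szeg\H{o} kernel}

Suppose that $H^0(L)=0$. The Szeg\H{o} kernel $S(x,y)$ is the unique meromorphic
section of $L\boxtimes L$ whose only singularity is a simple pole of residue $1$
along the diagonal \cite{Fay}. It satisfies $S(y,x)=-S(x,y)$. For $q\in C$, once
the fibre $L_q$ is trivialized, $S(\,\cdot\,,q)$ is a meromorphic section of $L$
with a simple pole at $q$ and no other pole.

Any $Q\in I_2(C)$ is symmetric and vanishes on the diagonal. The product $QS$ is
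therefore a holomorphic skew-symmetric section of
$(K_C\otimes L)\boxtimes(K_C\otimes L)$, that is, an element of $\wedge^2V$. The
next formula is due to D'Hoker and Phong \cite{DP}. See also
\cite[\S8.3]{Witten}, and \cite[\S6]{CV} for its formulation on $C\times C$.

\begin{theorem}\label{thm:DP}
Let $(C,L)$ be a non-hyperelliptic spin curve with $H^0(L)=0$ and period matrix
$\tau$. Let $f\in\ISch$ be defined near $\tau$, and put $Q=df_\tau\in I_2(C)$.
Then the second variation of $f$ at $(C,L)$ is $c\,QS$, where $c\neq0$ is a
normalizing constant.
\end{theorem}

\section{Preliminaries}

Fix $g\geq4$ and put $n=g-1$. We first construct the spin curve.

Let $E$ be an elliptic curve with a nonzero holomorphic form $dz$, and let $h$ be
a meromorphic function of degree $n$ on $E$. After composing $h$ with a M\"obius
transformation, we may assume that its zeros and poles are simple. Let
$\pi:C\to E$ be the smooth connected double cover defined by
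\[
w^2=h.
\]
It is ramified exactly at the points $p_1,\dots,p_n$ over the zeros of $h$ and the
points $q_1,\dots,q_n$ over the poles of $h$. Set $D_0=\sum p_i$,
$D_\infty=\sum q_j$ and $\omega=\pi^*dz$. Then
\begin{equation}\label{eq:div1}
\dv w=D_0-D_\infty,\qquad \dv\omega=D_0+D_\infty.
\end{equation}
Consequently the forms $\alpha=w\omega$ and $\beta=\omega/w$ are holomorphic, with
\begin{equation}\label{eq:div2}
\dv\alpha=2D_0,\qquad \dv\beta=2D_\infty.
\end{equation}
Thus $\OO_C(D_0)$ is a theta characteristic that moves in a pencil. For our spin
structure we take instead
\[
L=\OO_C(D_0)\otimes\pi^*\varepsilon,
\]
where $\varepsilon$ is a nontrivial line bundle on $E$ with
$\varepsilon^{\otimes2}\cong\OO_E$.

\begin{lemma}\label{lem:curve}
The curve $C$ is non-hyperelliptic of genus $g$, and $L$ is a theta characteristic
with $H^0(L)=0$.
\end{lemma}

\begin{proof}
The form $\omega$ has $2n=2g-2$ zeros, so $C$ has genus $g$. Let $Z$ be the
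divisor of zeros of $h$, so that $\pi^*Z=2D_0$. It has degree $n\geq3$ and is
therefore very ample, so the functions $u\in H^0(E,\OO_E(Z))$ generate the field
$\mathbb{C}(E)$. Each form $(\pi^*u)\alpha$ is holomorphic by \eqref{eq:div2}, and
$w=\alpha/\omega$. Hence ratios of holomorphic forms generate
$\mathbb{C}(C)=\mathbb{C}(E)(w)$, and $C$ is not hyperelliptic.

By \eqref{eq:div2} we have $L^{\otimes2}\cong\OO_C(2D_0)\cong K_C$. The involution
$w\mapsto-w$ preserves $D_0$. It splits a local section of $\pi_*\OO_C(D_0)$ into
two sections $a$ and $b/w$, where $a$ and $b$ are meromorphic functions pulled
back from $E$. By \eqref{eq:div1}, $a$ and $b$ have at worst simple poles on $C$,
located at ramification points. A pullback has even order at such a point, so $a$
and $b$ are holomorphic. Thus $\pi_*\OO_C(D_0)=\OO_E\oplus\OO_E\,w^{-1}$. The
projection formula gives $\pi_*L\cong\varepsilon\oplus\varepsilon$, which has no
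nonzero section.
\end{proof}

Let $S$ be the Szeg\H{o} kernel of $(C,L)$. We trivialize $L$, and with it $K_C$,
at each of the $2n$ points $p_i,q_j$, so that values of sections there are numbers.

\begin{lemma}\label{lem:matrix}
The $n\times n$ matrix $\bigl(S(p_i,q_j)\bigr)$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $\sum_jc_jS(p_i,q_j)=0$ for all $i$. The meromorphic section
\[
s(x)=\sum_jc_jS(x,q_j)
\]
of $L$ vanishes at every $p_i$, has at worst simple poles at the $q_j$, and has no
other poles. By \eqref{eq:div1}, $s/w$ is a holomorphic section of $L$, so $s=0$.
Among the sections $S(\,\cdot\,,q_k)$, exactly the one with $k=j$ has a pole at
$q_j$. Hence $c_j=0$ for all $j$.
\end{proof}

\section{Powers of the Schottky ideal and the super-Schottky ideal}

We keep the notation of the previous section. Since $\alpha\beta=\omega^2$ on $C$,
the symmetric tensor
\[
Q(x,y)=\alpha(x)\beta(y)+\beta(x)\alpha(y)-2\,\omega(x)\omega(y)
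\]
belongs to $I_2(C)$.

\begin{theorem}\label{thm:rank}
The tensor $B=QS\in\wedge^2V$ has rank $2g-2$.
\end{theorem}

\begin{proof}
By \eqref{eq:div1} and \eqref{eq:div2}, the forms $\alpha$ and $\omega$ vanish at
each $p_i$ and $\beta$ does not. Likewise $\beta$ and $\omega$ vanish at each
$q_j$ and $\alpha$ does not. Therefore, for all $i$ and $j$,
\[
Q(p_i,p_j)=Q(q_i,q_j)=0,\qquad Q(p_i,q_j)=\beta(p_i)\alpha(q_j)\neq0.
\]
It follows that $B(p_i,p_j)=B(q_i,q_j)=0$. For $i\neq j$ this holds because $S$ is
holomorphic off the diagonal, and for $i=j$ because $B$ is skew-symmetric.

Now regard $B$ as a bilinear form on $V^*$. Evaluation at
$p_1,\dots,p_n,q_1,\dots,q_n$ gives $2n$ elements of $V^*$, and their Gram matrix
with respect to $B$ is
\[
\begin{pmatrix}0&M\\-M^T&0\end{pmatrix},
\qquad M_{ij}=\beta(p_i)\,S(p_i,q_j)\,\alpha(q_j).
\]
By Lemma \ref{lem:matrix}, $M$ is invertible. Hence $B$ has rank at least
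$2n=2g-2=\dim V$.
\end{proof}

The main theorem now follows by the reduction of \cite{FKP}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:N2}, a product of $g$ local sections of $\ISch$ pulls back into
$\NN^{2g}=0$. Thus $\ISch^g\subset\IsSch$.

For the lower bound, take $(C,L)$ and $Q$ as above, and let $\tau$ be a period
matrix of $C$. By Lemma \ref{lem:curve}, $(C,L)$ lies in $\mathcal{U}_g$ and $C$ is
not hyperelliptic. Theorem \ref{thm:torelli} gives $f\in\ISch$ with $df_\tau=Q$,
and by Theorem \ref{thm:DP} its second variation at $(C,L)$ is $cB$ with $c\neq0$.
The class of $\per^*(f^{g-1})$ in $\NN^{2g-2}/\NN^{2g-1}$ therefore takes the value
\[
c^{g-1}B^{\wedge(g-1)}\in\wedge^{2g-2}V
\]
at $(C,L)$. This value is nonzero, because $B$ is nondegenerate by Theorem
\ref{thm:rank}. So $f^{g-1}\notin\IsSch$, and $\ISch^d\not\subset\IsSch$ for every
$d\leq g-1$.
\end{proof}

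\begin{remark}
Over the non-hyperelliptic locus the spaces $I_2(C)$ form a vector bundle, and $S$
varies holomorphically with $(C,L)$. Hence every spin curve near ours also carries
a quadric $Q$ with $QS$ nondegenerate. These include curves without nontrivial
automorphisms, so Theorem \ref{thm:main} holds equally if $\mathcal{A}_g$ is read
as the coarse moduli space.
\end{remark}

\end{document}
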